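\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[Decimations of Sidelnikov sequences]{Identities and inequalities for decimations of Sidelnikov sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the multiplier group of every Sidelnikov sequence over every finite field. For binary sequences this solves a problem posed by Lempel, Cohn, and Eastman in 1977, whose prime field case is due to Alaca and Millar. We then prove a quantitative form of the result. Over a field with $q$ elements and characteristic $p$, a Sidelnikov sequence differs in at least $q/1000-4$ places from every shift of its decimation by $t$, unless $\pm t$ is a power of $p$. In particular, the binary cross-correlations satisfy a non-trivial bound which is uniform in the field and in the decimation.
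\end{abstract}
\maketitle

\section{Introduction}

A \emph{decimation} of a sequence $s(n)$ of period $N$ is a sequence of the form $s(tn)$, where $t$ is a unit modulo $N$. One calls $t$ a \emph{multiplier} of $s$ if this decimation is merely a shift of $s$, that is, if there is an integer $\tau$ such that
\begin{equation}\label{eqn:mult}
s(tn+\tau)=s(n)\qquad\text{for all }n\in\Z.
\end{equation}
The multipliers form a subgroup of $(\Z/N\Z)^*$, whose index is the number of decimations of $s$ up to shifts. All decimations have the same autocorrelation values, so a sequence with small autocorrelation and few multipliers gives rise to many different sequences with small autocorrelation.

A classical construction of such sequences is due to Sidelnikov \cite{Sid}. Throughout, $q=p^d>2$ is a power of a prime $p$, $\alpha$ is a primitive element of $\F_q$, and $N:=q-1$. For a divisor $M\geq 2$ of $N$, the \emph{$M$-ary Sidelnikov sequence} $s:\Z\to\Z/M\Z$ is given by
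\begin{equation}\label{eqn:sdef}
s(n):=\begin{cases}\log_\alpha\left(\alpha^n+1\right)\bmod M&\text{if }\alpha^n\neq-1,\\ 0&\text{if }\alpha^n=-1.\end{cases}
\end{equation}
The binary sequences were found independently by Lempel, Cohn, and Eastman \cite{LCE}. They are balanced, their out-of-phase autocorrelations are at most $4$ in absolute value, and their supports are almost difference sets in $\Z/N\Z$.

The Frobenius automorphism yields the identity
\begin{equation}\label{eqn:frob}
s(pn)=p\,s(n),
\end{equation}
so for $M=2$ every power of $p$ is a multiplier. The problem of finding all multipliers of the binary sequences, or equivalently a maximal set of shift-inequivalent decimations, goes back to \cite{LCE}. It reappears in Akiyama's work on Jacobi sums \cite{Aki}, and we refer to \cite{AM} for its history. Alaca and Millar derived a numerical condition which every multiplier must satisfy and used it to treat prime fields.

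\begin{theorem}[\cite{AM}]\label{thm:AM}
If $M=2$ and $q>5$ is prime, then the multiplier group of $s$ is trivial.
\end{theorem}

\begin{remark}
The corresponding question for $\ell$-sequences is the Goresky--Klapper conjecture. It was proved for large primes by Bourgain, Cochrane, Paulhus, and Pinner \cite{BCPP} and in full by Cochrane and Konyagin \cite{CK}.
\end{remark}

To our knowledge, the problem has remained open for general prime powers. Our first theorem solves it for all $q$ and all $M$. It also decides when a binary sequence can be carried to its complement.

\begin{theorem}\label{thm:identities}
Let $s$ be the $M$-ary Sidelnikov sequence over $\F_q$.
\begin{enumerate}
\item Suppose that $(q,M)\notin\{(5,2),(9,2)\}$ and that $t$ is a unit modulo $N$. Then \eqref{eqn:mult} holds if and only if $\tau\equiv0\pmod N$ and $t\equiv p^i\pmod N$ for some $i$ with $p^i\equiv1\pmod M$.
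\item If $(q,M)\in\{(5,2),(9,2)\}$, then every unit modulo $N$ is a multiplier.
\item If $M=2$, then $1-s$ is a shift of a decimation of $s$ if and only if $q\in\{3,5,7,13\}$.
\end{enumerate}
\end{theorem}

For $M=2$, replacing $\alpha$ by $\alpha^t$ replaces $s(n)$ by $s(tn)$. Since $p$ has order $d$ modulo $N$, we obtain the following answer to the question of Lempel, Cohn, and Eastman.

\begin{corollary}\label{cor:count}
Let $q\notin\{5,9\}$ be odd. Two primitive elements of $\F_q$ give binary Sidelnikov sequences which are shifts of each other if and only if they are conjugate over $\F_p$. Hence there are exactly $\varphi(q-1)/d$ such sequences up to shifts.
\end{corollary}

Theorem \ref{thm:identities} leaves open the possibility that \eqref{eqn:mult} fails for only a few $n$. Our second theorem excludes this. We state it for arbitrary multiplicative characters, which are extended by $\chi(0):=0$.

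\begin{theorem}\label{thm:inequality}
Let $\chi$ and $\psi$ be non-trivial multiplicative characters of $\F_q$, let $A\in\F_q^*$, and let $\zeta\in\C$. Suppose that $t$ is a unit modulo $N$ with $t\not\equiv\pm p^i\pmod N$ for all $i$. Then
$$
\#\left\{x\in\F_q^*:\ \chi(1-x)\neq\zeta\,\psi\left(1-Ax^t\right)\right\}\geq\frac{q}{1000}-2.
$$
\end{theorem}

\begin{corollary}\label{cor:distance}
Let $t$ be as in Theorem \ref{thm:inequality}. For all $\tau\in\Z$ and $v\in\Z/M\Z$, there are at least $\frac{q}{1000}-4$ residues $n$ modulo $N$ with $s(tn+\tau)\neq s(n)+v$. In particular, if $M=2$, then
\begin{equation}\label{eqn:corr}
\left|\sum_{n=0}^{N-1}(-1)^{s(tn+\tau)+s(n)}\right|\leq\frac{499}{500}\,q+7.
\end{equation}
\end{corollary}

\begin{remarks}
\noindent
\begin{enumerate}
\item Weil's theorem bounds the sum in \eqref{eqn:corr} by a quantity of order $t\sqrt q$, which is trivial once $t$ exceeds $\sqrt q$. The saving in \eqref{eqn:corr} is independent of $t$, $p$, and $d$. We have not tried to optimize it.
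\item The right-hand side of \eqref{eqn:corr} cannot be replaced by $o(q)$. If $4\mid N$ and $t=1+\frac N2$, then $x^t=x$ for squares and $x^t=-x$ for non-squares, so for $\tau=0$ the sum is $\frac q2+O(\sqrt q)$.
\item The decimations excluded from \eqref{eqn:corr} are classical. For $t=p^i$ the sum is an autocorrelation of $s$. For $t=-p^i$ it is, up to two terms, the quadratic character sum of a cubic, and hence at most $2\sqrt q+2$ in absolute value.
\end{enumerate}
\end{remarks}

Both theorems are proved by expanding $s$ in roots of unity of characteristic $p$, where its Fourier coefficients become binomial coefficients. This expansion is known from work on linear complexity \cite{HKN,HMMS}, and expansions modulo $p$ are a standard tool for distinguishing difference sets (see \cite{EHKX}). For Theorem \ref{thm:inequality} we use the differential equation of $(1-x)^k$, as is done in Stepanov's method \cite{Ste}, together with a triangular matrix argument of the kind behind the shift bound of van Lint and Wilson \cite{vLW}. The differential equation removes one side of the supposed approximate identity. The Fourier support of what remains has an edge, and this edge produces a large triangular matrix.

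Section \ref{section:fourier} collects the facts about Fourier expansions which we need. Section \ref{section:binomial} translates \eqref{eqn:mult} into a relation between binomial coefficients, which is solved in Section \ref{section:identities} for all but five values of $q$. Theorem \ref{thm:inequality} and Corollary \ref{cor:distance} are proved in Section \ref{section:inequalities}. The five remaining fields are examined in Section \ref{section:small}.

\section{Fourier expansions over finite fields}\label{section:fourier}

The elements of $\F_q^*$ are the $N$-th roots of unity in $\F_q$, and $N=-1$ in $\F_q$. By orthogonality, every function $G:\F_q^*\to\F_q$ therefore has a unique expansion
\begin{equation}\label{eqn:fourier}
G(x)=\sum_{n\bmod N}\widehat G(n)x^n,\qquad\text{where}\qquad \widehat G(n)=-\sum_{x\in\F_q^*}G(x)x^{-n}.
\end{equation}
We regard $\widehat G$ as a function on $\Z$ of period $N$. For a unit $t$ modulo $N$, we write $\overline t$ for its inverse. If $A\in\F_q^*$ and $H(x)=G(Ax^t)$, then
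\begin{equation}\label{eqn:dilate}
\widehat H(tn)=A^n\widehat G(n).
\end{equation}

For $0\leq k<N$, let $b_k(n)$ denote the Fourier coefficients of the polynomial $(1-x)^k$. Thus
$$
b_k(n)=(-1)^n\binom kn\in\F_p\qquad(0\leq n<N),
$$
and periodicity gives
\begin{equation}\label{eqn:gap}
b_k(n)=0\qquad(k-N<n<0).
\end{equation}
By the \emph{digits} of a residue modulo $N$ we mean the $d$ digits in base $p$ of its representative in $[0,N)$. Multiplication by $p$ rotates the digits cyclically. By Lucas' theorem, the support
$$
D_k:=\{n\bmod N:\ b_k(n)\neq0\}
$$
consists of those $n$ each of whose digits is at most the corresponding digit of $k$. In particular, $D_k$ is represented by a subset of $[0,k]$.

Finally, we put $(n)_1:=n$ and $(n)_2:=n(n-1)$. For $j\in\{1,2\}$ we then have the recurrence
\begin{equation}\label{eqn:rec}
(n)_j\,b_k(n)=(n-k-1)_j\,b_k(n-j)\qquad(k-N+j<n<N).
\end{equation}
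Indeed, for $j=1$ and $n\geq1$ this is the identity $n\binom kn=(k-n+1)\binom k{n-1}$, while for $j=1$ and $n\leq0$ both sides vanish by \eqref{eqn:gap}. The case $j=2$ follows by applying the case $j=1$ twice.

\section{Relating Sidelnikov sequences to binomial coefficients}\label{section:binomial}

In this section and the next we set $k:=N/M$ and abbreviate $b:=b_k$ and $D:=D_k$. Define $F:\F_q^*\to\F_q^*$ by
$$
F(x):=(1-x)^k\quad(x\neq1),\qquad F(1):=1.
$$
Then $F(-\alpha^n)=\alpha^{ks(n)}$, and $\alpha^k$ has order $M$, so $F$ determines $s$. By \eqref{eqn:fourier}, its Fourier coefficients are
$$
c(n):=\widehat F(n)=b(n)-1.
$$

Let $t$ be a unit modulo $N$, let $\tau\in\Z$, and put $A:=\alpha^\tau$. Since $(-1)^t=-1$ in $\F_q$, the substitution $x=-\alpha^n$ turns the map $n\mapsto tn+\tau$ into $x\mapsto Ax^t$. Hence \eqref{eqn:mult} says that $F(Ax^t)=F(x)$. For $M=2$, the identity $s(tn+\tau)=1-s(n)$ says that $F(Ax^t)=-F(x)$. By \eqref{eqn:dilate}, these two identities are equivalent to
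\begin{equation}\label{eqn:main}
c(tn)=\varepsilon A^nc(n)\qquad\text{for all }n\in\Z,
\end{equation}
with $\varepsilon=1$ and $\varepsilon=-1$, respectively. We allow $\varepsilon=-1$ only when $M=2$.

The coefficient $c(n)$ equals $-1$ outside $D$, and this restricts $A$. Set
$$
X:=\{n\bmod N:\ A^n\neq\varepsilon\}.
$$
This set is empty precisely when $\varepsilon=A=1$. Its complement is either empty or a residue class modulo the order of $A$.

\begin{lemma}\label{lem:cover}
We have $tX=X=-X$. If \eqref{eqn:main} holds, then every $n\in X$ satisfies $n\in D$ or $tn\in D$, and
\begin{equation}\label{eqn:cover}
|X|\leq2\,|X\cap D|.
\end{equation}
\end{lemma}

\begin{proof}
The maps $y\mapsto y^t$ and $y\mapsto y^{-1}$ are permutations of $\F_q^*$ which fix $\varepsilon$, and this gives the first claim. If neither $n$ nor $tn$ lies in $D$, then \eqref{eqn:main} reads $-1=-\varepsilon A^n$, so $n\notin X$. Thus $X$ is the union of $X\cap D$ and $\overline t\,(X\cap D)$.
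\end{proof}

\section{Identities between decimations}\label{section:identities}

We first show that, outside a few small fields, neither a shift nor a complement can occur.

\begin{proposition}\label{prop:shift}
Suppose that \eqref{eqn:main} holds and $X\neq\emptyset$. Then $M=2$. Moreover, $q\in\{5,9\}$ if $\varepsilon=1$, and $q\in\{3,5,7,9,13\}$ if $\varepsilon=-1$.
\end{proposition}

\begin{proof}
Let $e$ be the order of $A$. If $\varepsilon=1$ and $k=1$, then $F$ is injective, so $Ax^t=x$ for all $x$. This gives $A=1$, contrary to $X\neq\emptyset$. In particular, $q=3$ cannot occur with $\varepsilon=1$. We now distinguish three cases.

Suppose first that $M\geq3$, so that $\varepsilon=1$, $e\geq2$, and $k\geq2$. The set $X$ consists of the residues not divisible by $e$. Since $D\subseteq[0,k]$, inequality \eqref{eqn:cover} gives
$$
\left(1-\frac1e\right)Mk\leq2\left(k-\left\lfloor\frac ke\right\rfloor\right)\leq2\left(1-\frac1e\right)(k+1).
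$$
This forces $(M,k)=(3,2)$, so $q=7$ and $t\equiv\pm1\pmod 6$. Here $c(2)=0$ and $c(-2)=-1$, which rules out $t\equiv-1$. Since $c(1)=-3\neq0$, equation \eqref{eqn:main} then yields $A=1$, a contradiction.

Suppose next that $M=2$, $d\geq2$, and $q\neq9$. Put $h:=\frac{p+1}2$. Then $D$ consists of the $h^d$ residues all of whose digits are less than $h$. We have
\begin{equation}\label{eqn:ratio}
\frac N{h^d}=\frac{4(p-1)}{p+1}\geq\frac83\quad(d=2),\qquad\quad \frac N{h^d}\geq\left(\frac32\right)^d-\frac1{2^d}>3\quad(d\geq3).
\end{equation}
Hence $|X|\leq2h^d\leq\frac34N$, so the complement of $X$ is a residue class modulo $e$ with $2\leq e\leq4$. The parity of a residue is that of its digit sum, so each parity occurs at most $\frac12(h^d+1)$ times in $D$. If $e=2$, then \eqref{eqn:cover} therefore gives $\frac N2\leq h^d+1$, which contradicts \eqref{eqn:ratio} because $h^d\geq8$. If $e\in\{3,4\}$, then \eqref{eqn:cover} gives
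$$
\frac N3\leq|X\cap D|\leq h^d,
$$
and \eqref{eqn:ratio} leaves only $q=25$ and $q=49$. In these cases $D$ is $\{0,1,2\}+\{0,5,10\}$ or $\{0,1,2,3\}+\{0,7,14,21\}$. Both sets meet every residue class modulo $3$ and modulo $4$ at least twice. Thus $|X\cap D|\leq h^2-2<\frac N3$, again a contradiction.

Suppose finally that $M=2$ and $q=p\geq7$. Then $D=[0,k]$ with $k\geq3$, and multiplication by $t$ fixes the residues $0$ and $k$. The sets $X_+:=X\cap(0,k)$ and $X_-:=X\cap(k,N)$ have the same size, since $X=-X$. By Lemma \ref{lem:cover} we have $tX_-\subseteq X_+$, so multiplication by $t$ interchanges $X_+$ and $X_-$. Hence $c(tn)=-1$ for $n\in X_+$, and \eqref{eqn:main} shows that every $0<n<k$ satisfies
\begin{equation}\label{eqn:dichotomy}
A^n=\varepsilon\qquad\text{or}\qquad b(n)=1-\varepsilon A^{-n}.
\end{equation}
In $\F_p$ we have $k=-\frac12$, so $b(1)=\frac12$ and $b(2)=\frac38$. If $\varepsilon=1$, then $A\neq1$, and \eqref{eqn:dichotomy} with $n=1$ gives $A=2$. Taking $n=2$ then gives $\frac38=\frac34$, which is false. If $\varepsilon=-1$, then $n=1$ gives $A\in\{-1,-2\}$. Taking $n=2$ gives $\frac38=2$ or $\frac38=\frac54$, that is, $p=13$ or $p=7$.
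\end{proof}

It remains to treat the multipliers which act without a shift. For $M=2$ we do not claim this step as new (compare \cite{Aki,AM}). The following argument covers all $M$ at once.

\begin{proposition}\label{prop:noshift}
If \eqref{eqn:main} holds with $\varepsilon=A=1$, then $t$ is congruent to a power of $p$ modulo $N$.
\end{proposition}

\begin{proof}
The hypothesis says that $b(tn)=b(n)$, and so $tD=D$. Call a non-zero element of $D$ \emph{indecomposable} if it is not the sum, in $\Z/N\Z$, of two non-zero elements of $D$. Multiplication by $t$ permutes the indecomposable elements.

If $n\in D$ has digit sum at least $2$ and its $i$-th digit is non-zero, then $n=p^i+(n-p^i)$ is a decomposition. Hence every indecomposable element is a power of $p$. On the other hand, let $n_0$ be the least positive element of $D$. A sum of two positive elements of $D$ is an integer in $[2n_0,2k]\subseteq(n_0,N]$, so it is not congruent to $n_0$. Thus $n_0$ is indecomposable. It follows that both $n_0$ and $tn_0$ are powers of $p$ modulo $N$, and therefore so is $t$.
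\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identities} (1)]
If \eqref{eqn:mult} holds, then Proposition \ref{prop:shift} gives $\tau\equiv0\pmod N$, and Proposition \ref{prop:noshift} gives $t\equiv p^i\pmod N$ for some $i$. For such $t$ and $\tau$ we have $s(tn+\tau)=p^is(n)$ by \eqref{eqn:frob}. Since $s(n)=1$ when $\alpha^n=\alpha-1$, this sequence equals $s$ if and only if $p^i\equiv1\pmod M$.
\end{proof}

\section{Inequalities for decimations}\label{section:inequalities}

We now turn to Theorem \ref{thm:inequality}. It is trivial for $q\leq2000$, so we assume in this section that $q>2000$, and we set
$$
\Delta:=\left\lfloor\frac N{18}\right\rfloor.
$$
The following lemma converts an edge in the support of an exponential polynomial into a lower bound for its number of terms.

\begin{lemma}\label{lem:edge}
Let $Z\subseteq\F_q^*$, and for $n\in\Z$ let $R(n)=\sum_{x\in Z}P_x(n)x^{-n}$, where the $P_x$ are polynomials over $\F_q$ of degree at most $2$. Let $t$ be a unit modulo $N$ and let $n_0\in\Z$. Suppose that $R(n_0)\neq0$, and that $R(n_0+h)=0$ for every integer $h$ such that
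$$
|h|<\Delta\qquad\text{and}\qquad\overline t\,h\equiv-\mu\pmod N\ \text{ for some }0<\mu<\Delta.
$$
Then $|Z|\geq\Delta^2/(3N)$.
\end{lemma}

\begin{proof}
The residues $\overline t\,h$ with $0\leq h<\Delta$ are distinct. By averaging, some block of $\Delta$ consecutive residues modulo $N$ contains $L\geq\Delta^2/N$ of them. Let $h_1,\dots,h_L$ be the corresponding values of $h$, listed in the order in which the residues $\overline t\,h_a$ occur in the block. For $a<a'$, the difference $h_a-h_{a'}$ satisfies the conditions of the lemma. Hence the matrix
$$
\big(R(n_0+h_a-h_{a'})\big)_{1\leq a,a'\leq L}
$$
is triangular with non-zero diagonal, and it has rank $L$. On the other hand, it is the sum over $x\in Z$ of the matrices with entries $P_x(n_0+h_a-h_{a'})\,x^{-n_0-h_a}x^{h_{a'}}$. Expanding in powers of $h_a$ shows that each of these has rank at most $3$. Thus $L\leq3|Z|$.
\end{proof}

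The recurrence \eqref{eqn:rec} is not periodic in $n$, so we have to keep track of representatives. For a residue $t$ modulo $N$, let $t^*$ be its unique representative with
$$
-\Delta-1\leq t^*\leq N-\Delta-2.
$$
The next proposition contains the main step.

\begin{proposition}\label{prop:key}
Let $A,\xi\in\F_q^*$, let $t$ be a unit modulo $N$, and let $j\in\{1,2\}$. Suppose that the integers $k$, $\ell$, and $\sigma$ satisfy
\begin{gather*}
0\leq k\leq N-2\Delta-3,\qquad 0<\ell<N,\qquad p\nmid\ell,\\
\sigma\equiv j\,\overline t\pmod N,\qquad 2\leq|\sigma|\leq N-\ell-\Delta.
\end{gather*}
Suppose also that $p\nmid(t^*)_j$ and, if $j=2$, that $p\nmid(k)_2$. Then
$$
\#\left\{x\in\F_q^*:\ (1-x)^k\neq\xi\left(1-Ax^t\right)^\ell\right\}\geq\frac{\Delta^2}{3N}.
$$
\end{proposition}

\begin{proof}
Let $E(x):=\xi(1-Ax^t)^\ell-(1-x)^k$, and let $Z\subseteq\F_q^*$ be its support. By \eqref{eqn:dilate},
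$$
\widehat E(n)=\beta\left(\overline t\,n\right)-b_k(n),\qquad\text{where}\qquad\beta(m):=\xi A^mb_\ell(m).
$$
We have $\beta(0)=\xi\neq0$ and $\beta(1)=-\xi A\ell\neq0$. Moreover, \eqref{eqn:gap} and the bound on $\sigma$ give
\begin{equation}\label{eqn:betagap}
\beta(m)=0\qquad(-|\sigma|-\Delta<m<0).
\end{equation}
For $n\in\Z$, define
$$
R(n):=(n)_j\,\widehat E(n)-(n-k-1)_j\,\widehat E(n-j).
$$
By \eqref{eqn:fourier}, $R$ has the form required in Lemma \ref{lem:edge}. Since $k-N+j<-2\Delta$, the recurrence \eqref{eqn:rec} removes the terms involving $b_k$ in the range $-2\Delta\leq n\leq N-2$. In this range we are left with
\begin{equation}\label{eqn:R}
R(n)=(n)_j\,\beta\left(\overline t\,n\right)-(n-k-1)_j\,\beta\left(\overline t\,n-\sigma\right).
\end{equation}

We will apply Lemma \ref{lem:edge} with $n_0\in\{t^*,\,j,\,t^*+1\}$. Let $n=n_0+h$, where $|h|<\Delta$ and $\overline t\,h\equiv-\mu\pmod N$ with $0\leq\mu<\Delta$. Then $-2\Delta\leq n\leq N-2$, so \eqref{eqn:R} applies. Also, $\mu=0$ if and only if $h=0$. It therefore suffices to choose $n_0$ so that $R(n)\neq0$ exactly when $\mu=0$.

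If $\sigma\geq2$, we take $n_0=t^*$. Then $\overline t\,n\equiv1-\mu$, and $\beta(1-\mu-\sigma)=0$ by \eqref{eqn:betagap}. Hence
$$
R(n)=(n)_j\,\beta(1-\mu).
$$
For $\mu=0$ this is $(t^*)_j\,\beta(1)\neq0$. For $\mu=1$ we have $n\equiv0\pmod N$, so $n=0$ and $R(n)=0$. For $\mu\geq2$ we have $R(n)=0$ by \eqref{eqn:betagap}.

If $\sigma\leq-2$ and $p\nmid(k)_j$, we take $n_0=j$. Then $\overline t\,n\equiv\sigma-\mu$, and \eqref{eqn:betagap} gives
$$
R(n)=-(n-k-1)_j\,\beta(-\mu).
$$
This equals $\pm(k)_j\,\xi\neq0$ for $\mu=0$ and vanishes for $\mu\geq1$.

In the remaining case we have $\sigma\leq-2$, $j=1$, and $p\mid k$, and we take $n_0=t^*+1$. Then $\overline t\,n\equiv1+\sigma-\mu$, and \eqref{eqn:betagap} gives
$$
R(n)=-(n-1)\,\beta(1-\mu).
$$
For $\mu=0$ this is $-t^*\beta(1)\neq0$. For $\mu=1$ we have $n=1$, and for $\mu\geq2$ we have $\beta(1-\mu)=0$. So $R(n)=0$ for $\mu\geq1$, as required.
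\end{proof}

To meet the hypothesis on $t^*$, we rotate digits. Call a unit $t$ modulo $N$ \emph{good} if $p\nmid t^*$. If $a$ is the units digit of $t$, then $N\equiv-1\pmod p$ gives
\begin{equation}\label{eqn:lastdigit}
t^*\equiv a\pmod p\quad\text{if }t^*\geq0,\qquad\quad t^*\equiv a+1\pmod p\quad\text{if }t^*<0.
\end{equation}

\begin{lemma}\label{lem:good}
For every unit $t$ modulo $N$, there is an $i$ such that $p^it$ is good.
\end{lemma}

\begin{proof}
If $t$ has a digit $a$ with $1\leq a\leq p-2$, we rotate it into the units position and use \eqref{eqn:lastdigit}. Otherwise all digits are $0$ or $p-1$, and both values occur. Some rotation then has leading digit $0$ and units digit $p-1$. Its least positive representative is prime to $p$ and less than $\frac N2$, so this rotation is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inequality}]
If $\zeta^N\neq1$, then the two sides differ for every $x\neq1$. Otherwise we identify the complex $N$-th roots of unity with $\F_q^*$ by a group isomorphism. The equation $\chi(1-x)=\zeta\psi(1-Ax^t)$ then becomes
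\begin{equation}\label{eqn:power}
(1-x)^k=\xi\left(1-Ax^t\right)^\ell,
\end{equation}
with $0<k,\ell<N$ and $\xi\in\F_q^*$. Let $w$ be the number of $x\in\F_q^*$ for which \eqref{eqn:power} fails. Since
$$
\frac{\Delta^2}{3N}\geq\frac{N}{972}-\frac1{27}\geq\frac q{1000}-1,
$$
it is enough to prove that
\begin{equation}\label{eqn:goal}
w+1\geq\frac{\Delta^2}{3N}.
\end{equation}

We use two changes of variables. Replacing $x$ by $x^p$ changes $(k,\ell,t)$ to $(pk,\ell,pt)$ modulo $N$. Taking $Ax^t$ as the new variable changes $(k,\ell,t)$ to $(\ell,k,\overline t)$, with new values of $A$ and $\xi$. Both operations preserve $w$ and the hypothesis on $t$.

\smallskip
\emph{Case 1: $\chi$ and $\psi$ are not both quadratic.}
By the second operation, we may assume that the order $m$ of $\ell$ in the additive group $\Z/N\Z$ is at least the order of $k$. Thus $m\geq3$. By the first operation and Lemma \ref{lem:good}, we may also assume that $t$ is good. Choose $u_0\geq1$ with $u_0\ell\equiv N/m\pmod N$, and let $m'\leq m$ be the additive order of $u_0k$.

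At least $\lceil\lfloor m/3\rfloor/2\rceil\geq m/8$ integers $u\in[1,m/3]$ are prime to $p$. The interval $[N-2\Delta-2,N-1]$ contains at most $(2\Delta+2)m'/N$ multiples of $N/m'$. Each of them is congruent to $uu_0k$ for at most $\lceil m/(3m')\rceil\leq m/m'$ integers $u\in[1,m/3]$. Since $(2\Delta+2)m/N<m/8$, there is a $u\in[1,m/3]$, prime to $p$, for which the least non-negative residue $k'$ of $uu_0k$ is at most $N-2\Delta-3$.

We raise \eqref{eqn:power} to the power $uu_0$ and reduce the exponents modulo $N$. This gives an equation of the same form with exponents $k'$ and $\ell':=uN/m$. It fails for at most $w+1$ values of $x$, the possible extra value being $x=1$ when $k'=0$. The integer $\ell'$ is prime to $p$ and at most $\frac N3$. Let $\sigma$ be the representative of $\overline t$ of least absolute value. As $t\not\equiv\pm1$, we have
$$
2\leq|\sigma|\leq\frac N2\leq N-\ell'-\Delta.
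$$
Proposition \ref{prop:key} with $j=1$ now gives \eqref{eqn:goal}.

\smallskip
\emph{Case 2: $\chi$ and $\psi$ are quadratic.}
Here $p$ is odd and $k=\ell=\frac N2$. Both operations preserve $k$ and $\ell$, so we may replace $t$ by any element of
$$
T:=\left\{p^it,\ p^i\,\overline t:\ i\in\Z\right\}\subseteq(\Z/N\Z)^*.
$$
This set does not contain $\pm1$. Assume that \eqref{eqn:goal} is false. Call a residue \emph{central} if it has a representative $v$ with $|v-\frac N2|<\Delta$. Proposition \ref{prop:key} with $j=1$ shows that
\begin{equation}\label{eqn:central}
\text{the inverse of every good element of $T$ is central.}
\end{equation}
By Lemma \ref{lem:good}, $T$ therefore contains a central element. We represent it by an integer $v$ with $\frac49N<v<\frac59N$.

Suppose that $p\geq5$. Then $a:=\lfloor pv/N\rfloor$ satisfies $2\leq a\leq p-2$. The least positive residue of $t_1:=pv$ is $pv-aN$, which has units digit $a$. By \eqref{eqn:lastdigit}, we have $t_1^*\not\equiv0,1\pmod p$. In particular $t_1$ is good, so $\overline{t_1}$ is central by \eqref{eqn:central}. Hence $2\,\overline{t_1}$ has a representative $\sigma$ with
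$$
|\sigma|<2\Delta\leq N-\ell-\Delta.
$$
This integer is even, and it is non-zero because $\overline{t_1}$ is a unit. Finally, $(k)_2=\frac34\neq0$ in $\F_p$. Thus Proposition \ref{prop:key} applies to $t_1$ with $j=2$ and gives \eqref{eqn:goal}, a contradiction.

Suppose that $p=3$. The least positive residues of $3v$ and $9v$ are $3v-N$ and $9v-4N$, and both have units digit $1$. By \eqref{eqn:lastdigit}, we conclude that $3v$ and $9v$ are good whenever $v\in T$ is central. So $\overline{9v}$ is central by \eqref{eqn:central}. The same conclusion, applied to $\overline{9v}$, shows that $3\cdot\overline{9v}=\overline{3v}$ is good, and hence $3v$ is central. By induction, $3^iv$ is central for all $i\geq0$. However,
$$
(3v-N)-\frac N2=3\left(v-\frac N2\right),
$$
so the distance to $\frac N2$ triples at each step. This forces $v=\frac N2$, which is not a unit. This contradiction completes the proof.
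\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:distance}]
Let $\chi=\psi$ be the character with $\chi(\alpha)=e^{2\pi i/M}$, and put $\zeta:=e^{-2\pi iv/M}$, $A:=\alpha^\tau$, and $x:=-\alpha^n$. Unless $x=1$ or $Ax^t=1$, the equation $s(tn+\tau)=s(n)+v$ is equivalent to $\chi(1-x)=\zeta\chi(1-Ax^t)$. The first claim therefore follows from Theorem \ref{thm:inequality}. For $M=2$, taking $v=0$ and $v=1$ shows that each sign occurs at least $\frac q{1000}-4$ times in the sum in \eqref{eqn:corr}. Its absolute value is thus at most $q-1-\frac q{500}+8$.
\end{proof}

\section{Identities for small fields}\label{section:small}

We finish with the binary sequences left open by Proposition \ref{prop:shift}. A change of $\alpha$ only decimates $s$, so one primitive element suffices for each field. We write $\F_9=\F_3(i)$ with $i^2=-1$. The entries of the following table are read off from \eqref{eqn:sdef}.
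$$
\begin{array}{c|c|l|l}
q&\alpha&s(0)\,s(1)\cdots s(N-1)&\text{identities}\\ \hline
3&2&10&s(n+1)=1-s(n)\\
5&2&1100&s(1-n)=s(n),\quad s(n+2)=1-s(n)\\
7&3&001011&s(5-n)=1-s(n)\\
9&1+i&01110010&s(4-n)=s(n)\\
13&2&101001000111&s(5n+6)=1-s(n)
\end{array}
$$

\begin{proof}[Proof of Theorem \ref{thm:identities} (2) and (3)]
For $q=5$ and $q=9$, the table shows that $-1$ is a multiplier. By \eqref{eqn:frob}, $p$ is also a multiplier. These two residues generate $(\Z/N\Z)^*$, which proves (2).

By Proposition \ref{prop:shift}, the complement $1-s$ can be a shift of a decimation of $s$ only if $q\in\{3,5,7,9,13\}$. The table exhibits such an identity for $q\in\{3,5,7,13\}$. For $q=9$, every decimation of $s$ is a shift of $s$ by (2), and hence contains three consecutive ones. The periodic sequence $1-s$, with period block $10001101$, does not. This proves (3).
\end{proof}

\end{document}
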